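# A Sharp Threshold for the Reversal of Thermoelectric Currents in a Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a gate can reverse the thermoelectric current of a strongly interacting Fermi gas between a hot and a cold reservoir. Within one-dimensional viscous, heat-conducting hydrodynamics, the direction of the current is controlled by a threshold gate depth that depends only on the equation of state and the reservoir conditions. The criterion holds for every steady flow, at any temperature bias, and for any gate profile and transport coefficients. The threshold cannot be improved, and for equal atom numbers it always corresponds to an attractive gate. We construct channels in which the interacting gas reverses while the ideal gas does not, however deep the well. Pairing is not needed for the reversal, and superfluidity limits it: if superfluid sections conduct perfectly, no gate reverses the current between reservoirs at $0.22\lesssim T/T_F\lesssim0.27$. For the conditions of Häusler *et al.*, we obtain a threshold of $0.10\,\mu$K without adjustable parameters.

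## I. Introduction

A temperature difference between two reservoirs can drive particles in either direction. In a cold gas, heating one reservoir lowers its chemical potential and draws atoms toward it, while the channel favors energetic atoms moving the other way. Without interactions, Landauer theory decides this competition [1,2].

With strong interactions, much less is known. Flow from cold to hot was observed in a unitary point contact [3]. Häusler *et al.* then found that a gate reverses the current of a unitary gas in a wide channel, whereas a nearly ideal gas kept its direction [4]. They attributed the reversal qualitatively to pairing correlations. They estimated its location by identifying the thermopower with the local dilatation coefficient. Later experiments explored superfluid reservoirs, where the transported entropy is largely independent of the channel [5,6].

Microscopic theories have concentrated on superfluid point contacts [7–9]. For collisional fluids, Andreev, Kivelson, and Spivak showed that the linear thermopower of a wire is a weighted average of the entropy per particle [10], a result extended to Luttinger liquids in Ref. [11]. These hydrodynamic results assume a small bias and require the thermal conductivity along the channel. In Ref. [4], however, the two temperatures differ by a factor of 1.7 and the conductivity profile is unknown. To our knowledge, no criterion for the direction of the current is available in this situation.

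Here we derive such a criterion and show that it is sharp. It replaces the estimate of Ref. [4] by a bound that is exact within the hydrodynamic model. It also identifies when interactions assist the reversal and when they prevent it.

Section II defines the model, and Sec. III explains the competition at zero current. The threshold is stated in Sec. IV. We examine the role of interactions in Sec. V, compare with experiment in Sec. VI, and discuss the scope in Sec. VII. Proofs are given in the Appendixes.

## II. Setup

We set $k_B=1$. The reservoirs are the two halves of a harmonic trap. They contain equal atom numbers at temperatures $T_L>T_R$, and both are in the normal phase. Their chemical potentials $\mu_L$ and $\mu_R$ are measured from the trap bottom.

The channel occupies $0\le y\le\ell$. Its transverse confinement is harmonic, with a mean frequency $\omega_\perp(y)$ that may vary along the channel. The potential on its axis is $-U(y)$, so an attractive gate has $U>0$.

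We use the local density approximation and the one-dimensional reduction of hydrodynamics [12,13]. Let $f_n(q)$ be the density of the uniform unitary gas, counting both spin states, in units of the inverse cubed thermal wavelength. Define $f_p=\int_{-\infty}^q f_n$ and $f_q=\int_{-\infty}^q f_p$. The pressure integrated over a cross section is [13]

$$P=c\,[T\phi(q)]^{7/2},\qquad \phi=f_q^{2/7},\qquad q=\frac{\mu+U}{T},\tag{1}$$

where $c\propto\omega_\perp^{-2}$ and $\mu(y)$ includes the external potential. The line density is $n=\partial_\mu P$. The entropy per particle, $s=\partial_TP/n$, depends on $q$ only:

$$s=\frac{\phi}{\phi'}-q,\qquad \frac{ds}{dq}=-\frac{\phi\,\phi''}{\phi'^2}<0.\tag{2}$$

The inequality expresses a positive heat capacity, since $q$ decreases when the gas is heated at fixed $n$. Hence $\phi$ is increasing and strictly convex.

In a steady state, the particle current $I_N=nu$ and the energy current $I_E$ are constant, where $u$ is the flow velocity. Positive currents run from hot to cold. Momentum and energy balance read

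$$mnu\,\partial_yu+n(\partial_y\mu+s\,\partial_yT)=\partial_y\tau-F,\tag{3}$$

$$I_E=I_N\left(\mu+Ts+\tfrac12mu^2\right)-\tau u-K\,\partial_yT.\tag{4}$$

The thermal conductivity $K>0$ may depend arbitrarily on position and state. The viscous stress $\tau$ and the drag $F$ vanish at rest, and we require only that they dissipate:

$$\mathcal D=\tau\,\partial_yu+Fu\ge0.$$

The usual Navier–Stokes case is $\tau=\zeta\,\partial_yu$ and $F=0$.

It is convenient to introduce a total chemical potential and an effective depth,

$$\tilde\mu=\mu+\tfrac12mu^2-\frac{\tau}{n},\qquad W=U-\tfrac12mu^2+\frac{\tau}{n},\tag{5}$$

so that $q=(\tilde\mu+W)/T$. We consider solutions with continuous, piecewise smooth $T$ and $\tilde\mu$ that take the reservoir values at the two ends. This boundary condition is exact when the channel is taken to extend to where the gas is at rest.

The gas on the axis becomes superfluid for $q>q_c\simeq2.48$ [13,14]. There, the steady linearized two-fluid equations [13] give $\partial_y\mu=0$ and $\partial_y\mu+s\,\partial_yT=0$. We therefore model a superfluid section as a perfect conductor, along which $T$ and $\tilde\mu$ are constant. This assumption neglects interface and counterflow resistances. If Eqs. (3) and (4) are instead used at all $q$, the derivations hold with $q_c=\infty$ and with $s_c$ below replaced by zero.

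## III. Intuitive Hydrodynamic Picture

At zero current, Eq. (3) reduces to $d\mu=-s\,dT$. Integration along the channel gives

$$\bar\alpha\equiv\frac{\mu_R-\mu_L}{T_L-T_R}=\frac{1}{T_L-T_R}\int_{T_R}^{T_L}s\,dT.\tag{6}$$

The left side is the reservoir dilatation coefficient $\alpha_r=-(\partial\mu/\partial T)_N$, averaged between the two temperatures. The right side is the thermopower of the channel at finite bias. For a small bias, it becomes the known average of $s$ with weight $dy/K$ [10,11].

An attractive gate raises $q$ and lowers $s$, so it can bring the two sides of Eq. (6) into balance. For a flat gate, the balance means equal pressures at the two ends. The gate cannot lower the average indefinitely. The temperature drops only in normal sections, where $s$ is at least

$$s_c=s(q_c).$$

This picture does not yet fix the direction of a finite current. The flow heats and cools the gas as it crosses the gate, so the temperature need not be monotonic. Inertia and viscosity alter the density, and the steady state need not be unique. The next section accounts for all of these effects.

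## IV. Reversal Threshold

Let $\hat\phi$ equal $\phi$ for $q\le q_c$, and continue it along its tangent for $q>q_c$:

$$\hat\phi(q)=\phi'(q_c)\,(q+s_c),\qquad q>q_c.$$

We compare the two reservoirs through

$$D(U)=T_L\,\hat\phi\!\left(\frac{\mu_L+U}{T_L}\right)-T_R\,\hat\phi\!\left(\frac{\mu_R+U}{T_R}\right).\tag{7}$$

In the normal phase, $D$ has the sign of the pressure difference that the reservoirs would produce at depth $U$.

Let $W_{\min}$ and $W_{\max}$ be the extremes of $W$ over the normal sections. Every steady state satisfies [Appendix A]

$$I_N\le0\ \Rightarrow\ D(W_{\max})\le0,\qquad\quad I_N\ge0\ \Rightarrow\ D(W_{\min})\ge0.\tag{8}$$

Together with the properties of $D$ [Appendix B] and an explicit construction [Appendix C], this yields our main result.

**(i)** If $\bar\alpha<s_c$, every steady state flows from hot to cold, whatever the gate.

**(ii)** If $\bar\alpha>s_c$, the equation $D(U^*)=0$ has exactly one solution, and $U^*>0$. Every steady state with $W_{\max}<U^*$ flows from hot to cold. Every steady state with $W_{\min}>U^*$ flows from cold to hot.

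**(iii)** The threshold in (ii) is sharp. For every $\epsilon>0$, there is a channel with $\max U<U^*+\epsilon$ that carries a steady current from cold to hot and is normal throughout. It can be made arbitrarily long, and it can be given a repulsive barrier at each end.

At the reversal point itself, the gas is at rest and $W=U$. Thus, the current can vanish only if

$$\min U\le U^*\le\max U,\tag{9}$$

with the extremes again taken over the normal sections. A flat gate that leaves the gas normal can stop the current only at $U=U^*$, regardless of $K$ and $\omega_\perp(y)$. A repulsive gate can never stop it.

At finite current, completing the square in Eq. (5) gives

$$W\le U+\delta,\qquad \delta=\frac{\tau^2}{2mI_N^2}.\tag{10}$$

For $\tau=\zeta\,\partial_yu$, this is $\delta=\tfrac m2(\nu\,\partial_y\ln n)^2$, with the kinematic viscosity $\nu=\zeta/mn$. The correction is of second order in the ratio of the mean free path to the length scale of the density. For example, it is about 1 nK in $^6$Li for $\nu=3\hbar/m$ and a scale of $20\,\mu$m. Up to this correction, a gate shallower than $U^*$ excludes reversed flow at any Mach number.

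## V. Role of Interactions

The threshold exists without any pairing. In a classical collisional gas, $f_q\propto e^q$, and the atom number of a reservoir is proportional to $T^3e^{\mu/T}$. Equal numbers and equal pressures then give

$$U^*=\frac{T_LT_R}{2(T_L-T_R)}\ln\frac{T_L}{T_R},\tag{11}$$

which tends to $T/2$ at small bias. Correlations shift this value through the equation of state.

Whether interactions assist the reversal depends on the geometry. Ballistic atoms are selected by the tightest bottleneck, whereas a collisional gas samples every section in which its temperature drops. In the channels of statement (iii), the bottleneck is a barrier. With semiclassical mode counting, the ideal gas then flows from hot to cold for every pair of temperatures, however deep the well between the barriers [Appendix D]. The interacting gas flows the other way. This reversal is induced by interactions alone.

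The opposite also occurs. Under a flat gate without barriers, the ideal gas reverses at $U=0$ for all temperatures [Appendix D]. For $0<U<U^*$, collisions therefore restore the flow from hot to cold.

Superfluidity sets a further limit. From the published equation of state [15], we find $s_c\simeq1.41$ [Appendix E]. The reservoir coefficient $\alpha_r$ drops below this value at $T/T_F\simeq0.27$, while the reservoirs become superfluid only at $T/T_F\simeq0.22$. Here $T_F$ is the Fermi temperature of the trap. If both reservoirs lie in this window, statement (i) forbids a reversal for every gate.

## VI. Comparison with Experiment

The unitary measurements of Ref. [4] start from $T_L=220$ nK, $T_R=129$ nK, $\mu_L=65$ nK, and $\mu_R=238$ nK. These values give $\bar\alpha=1.90>s_c$, so a reversal is allowed. Solving $D(U^*)=0$ yields [Appendix E]

$$U^*\simeq0.10\ \mu\mathrm K.\tag{12}$$

The classical formula (11) gives 83 nK. Quantum statistics and correlations together thus change the threshold by only about 20%.

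Reference [4] quotes the local chemical potential $\mu_{\rm loc}=\bar\mu+\max U-E_{\rm zp}$, where $\bar\mu=152$ nK and the transverse zero-point energy is $E_{\rm zp}\simeq114$ nK. Equation (9) then requires

$$\mu_{\rm loc}\gtrsim0.14\ \mu\mathrm K\tag{13}$$

at the reversal. This bound is compatible with the reported reversal near, but before, the superfluid transition at $0.43\,\mu$K.

The estimate of Ref. [4], $\mu_{\rm loc}\sim-0.1\,\mu$K, corresponds to a repulsive gate and is excluded in the hydrodynamic model. The classical limit shows why. The dilatation coefficient of a uniform gas is $3/2-q$, whereas the entropy per particle that enters Eq. (6) is $7/2-q$.

The comparison is approximate. The experimental channel is not much longer than it is wide, and its vertical level spacing $\hbar\omega_z=216$ nK is comparable to the temperature. In a classical gas, quantization raises the transverse energy by about $(\hbar\omega_z)^2/12T\simeq20$ nK, which would increase the required depth by a similar amount. We also do not explain why the nearly ideal gas failed to reverse at the deepest gate, where the Landauer model of Ref. [4] predicts a reversal.

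## VII. Discussion

We have shown that the equation of state determines whether a gate can reverse the current, and the smallest depth at which it can do so. The result is exact for the model of Sec. II, although we have not derived that model from the many-body dynamics. Transport coefficients are still needed for the magnitude of the current, and for its direction when the effective depth spans $U^*$.

Scale invariance is not essential. For any normal fluid in harmonic transverse confinement, the pressure at a fixed reference confinement is convex and can replace the function $\Pi$ of Appendix A. The proof of Eq. (8) then requires only $(\partial s/\partial\mu)_T<0$. By a Maxwell relation, this is equivalent to a positive thermal expansion coefficient. The same condition gives $\partial_UD<0$ at every zero of $D$, so the threshold is unique and positive whenever it exists.

The predictions can be tested with programmable optical potentials. A long, flat gate should stop the current at $U^*$, independently of the confinement strength. Adding a barrier should suppress the reversal of the ideal gas, while leaving that of the unitary gas intact if the barrier carries little of the thermal resistance. Finally, cooling both reservoirs below about $0.27\,T_F$ should remove the reversal before they become superfluid.

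## Appendix A: Direction of the Current

We prove Eq. (8) by combining the growth of the entropy current with the convexity of the pressure. Entropy inequalities have been used in a related way to restrict evaporation and condensation flows [16]. The ratio of entropy and particle currents used below is closely related to the reduced current of thermoelectric design [17].

### 1. Entropy current

Multiplying Eq. (3) by $u$ and using $\tau u=I_N\tau/n$ gives

$$I_N(\partial_y\tilde\mu+s\,\partial_yT)=-\mathcal D.\tag{A1}$$

By Eq. (4), the entropy current is

$$I_S=\frac{I_E-I_N\tilde\mu}{T}=I_Ns-\frac KT\,\partial_yT.$$

Differentiating the first form and inserting Eq. (A1), we obtain

$$\partial_yI_S=\frac{\mathcal D}{T}+\frac{K}{T^2}(\partial_yT)^2\ge0.$$

In superfluid sections, the first form defines $I_S$ and shows that it is constant.

For $I_N\ne0$, let $\theta=I_S/I_N$. This function is continuous and does not decrease in the direction of the flow. It satisfies

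$$\tilde\mu=\frac{I_E}{I_N}-T\theta,\qquad K\,\partial_yT=I_NT\,(s-\theta),\tag{A2}$$

where the second relation applies in normal sections.

### 2. Comparison function

For a constant $U_0$, define

$$\Pi(\tilde\mu,T)=T\hat\phi(q_0),\qquad q_0=\frac{\tilde\mu+U_0}{T}.$$

Then $D(U_0)=\Pi_L-\Pi_R$. Since $\hat\phi$ is convex and continuously differentiable, so is its perspective $\Pi$. Its differential is

$$d\Pi=\hat\phi'\,(d\tilde\mu+\hat s\,dT),\qquad \hat s=s\big(\min\{q_0,q_c\}\big),$$

with $\hat\phi'>0$. A convex function lies above its tangent planes, so any two states $a$ and $b$ obey

$$\Pi_b-\Pi_a\ge\hat\phi'_a\left[\tilde\mu_b-\tilde\mu_a+\hat s_a(T_b-T_a)\right].\tag{A3}$$

For two points of a flow with $I_N\neq0$, Eq. (A2) turns this into

$$\Pi_b-\Pi_a\ge\hat\phi'_a\left[T_b(\theta_a-\theta_b)+(\hat s_a-\theta_a)(T_b-T_a)\right].\tag{A4}$$

Along normal sections, Eq. (A1) gives

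$$\partial_y\Pi=\hat\phi'\left[(\hat s-s)\,\partial_yT-\mathcal D/I_N\right].\tag{A5}$$

Along superfluid sections, $\Pi$ is constant.

In normal sections, $q\le q_c$. The choice $U_0=W_{\max}$ gives $q\le q_0$ and hence $s\ge\hat s$. The choice $U_0=W_{\min}$ gives $q_0\le q$ and hence $s\le\hat s$.

### 3. Zero current

For $I_N=0$, Eq. (3) gives Eq. (A5) without its last term. Equation (4) gives $\partial_yT=-I_E/K$, which has one sign throughout the normal sections. That sign is negative because $T_L>T_R$.

Thus, $\Pi$ is nondecreasing for $U_0=W_{\max}$ and nonincreasing for $U_0=W_{\min}$. Both conclusions of Eq. (8) follow.

### 4. Flow from cold to hot

Let $I_N<0$ and $U_0=W_{\max}$. Then $\theta$ is nonincreasing in $y$. At a normal point with $\hat s\ge\theta$, we have $s\ge\theta$, so $\partial_yT\le0$ by Eq. (A2). Equation (A5) then shows that

$$\partial_y\Pi\ge0\quad\text{wherever }\hat s\ge\theta.\tag{A6}$$

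Suppose that $\Pi_L>\Pi_R$, and apply Eq. (A4) with $a=L$ and $b=R$. The left side is negative, while the first term in the bracket is nonnegative. The second term must therefore be negative, which requires $\hat s_L>\theta_L$.

If $\hat s>\theta$ throughout the channel, Eq. (A6) gives $\Pi_R\ge\Pi_L$. Otherwise, let $y_*$ be the first point where $\hat s=\theta$. Equation (A6) gives $\Pi_*\ge\Pi_L$, and Eq. (A4) with $a=y_*$ and $b=R$ gives

$$\Pi_R-\Pi_*\ge\hat\phi'_*\,T_R\,(\theta_*-\theta_R)\ge0.$$

Both cases contradict the supposition. Hence $D(W_{\max})\le0$.

### 5. Flow from hot to cold

Let $I_N>0$ and $U_0=W_{\min}$. Now $\theta$ is nondecreasing in $y$. At a normal point with $\hat s\le\theta$, we have $s\le\theta$ and $\partial_yT\le0$. Equation (A5) thus gives $\partial_y\Pi\le0$ wherever $\hat s\le\theta$.

Suppose that $\Pi_R>\Pi_L$. Equation (A4) with $a=R$ and $b=L$ requires $\hat s_R<\theta_R$. If this inequality holds throughout the channel, then $\Pi_L\ge\Pi_R$. Otherwise, let $y_*$ be the last point where $\hat s=\theta$. Then $\Pi_*\ge\Pi_R$, and

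$$\Pi_L-\Pi_*\ge\hat\phi'_*\,T_L\,(\theta_*-\theta_L)\ge0.$$

Both cases are again contradictory. Hence $D(W_{\min})\ge0$, which completes the proof of Eq. (8).

## Appendix B: Properties of the Threshold

### 1. Existence and uniqueness

Write $q_{L,R}=(\mu_{L,R}+U)/T_{L,R}$. Applying Eq. (A3) at each reservoir gives

$$\hat\phi'_R\,(\hat s_R-\bar\alpha)\le\frac{D(U)}{T_L-T_R}\le\hat\phi'_L\,(\hat s_L-\bar\alpha).\tag{B1}$$

If $\bar\alpha<s_c$, the lower bound is positive for all $U$. Together with Eq. (8), this proves statement (i).

If $\bar\alpha>s_c$, the upper bound is negative for large $U$. At a zero of $D$, we have $\hat\phi(q_R)=(T_L/T_R)\,\hat\phi(q_L)$, and so $q_R>q_L$. Moreover, $q_L<q_c$, since otherwise the upper bound would be negative. Strict convexity below $q_c$ then gives

$$\partial_UD=\hat\phi'(q_L)-\hat\phi'(q_R)<0.\tag{B2}$$

Every zero is a downward crossing, so there is at most one. It remains to show that $D(0)>0$.

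### 2. Sign of the threshold

Let $P(\mu,T)$ denote Eq. (1) with $U=0$ and the transverse confinement of the reservoirs. For an axial trap frequency $\omega_y$, one reservoir holds

$$N=\int_0^\infty n\big(\mu-\tfrac12m\omega_y^2y^2,T\big)\,dy=\frac{1}{\sqrt{8m\omega_y^2}}\int_0^\infty\frac{P(\mu,T)-P(\mu-V,T)}{V^{3/2}}\,dV.\tag{B3}$$

The second form follows by substituting $V=m\omega_y^2y^2/2$ and integrating by parts.

Suppose that $D(0)\le0$, and choose $\mu_1\ge\mu_L$ such that $P(\mu_1,T_L)=P(\mu_R,T_R)$. Then $\mu_1/T_L<\mu_R/T_R\le q_c$, so both states are normal and remain so when their chemical potentials are lowered. The crossing argument (B2) applies to this pair and gives

$$P(\mu_1-V,T_L)>P(\mu_R-V,T_R)\qquad\text{for all }V>0.$$

Equation (B3) now implies $N_L\le N(\mu_1,T_L)<N_R$, contrary to equal atom numbers. Hence $D(0)>0$.

For $\bar\alpha>s_c$, the function $D$ therefore has a single zero $U^*>0$, is positive below it, and is negative above it. Together with Eq. (8), this proves statement (ii).

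## Appendix C: Sharpness

We prescribe $q$ as a function of $T$ and deduce the potential that produces it. We take a uniform confinement, $F=0$, and $\tau=\zeta\,\partial_yu$. The coefficients $K>0$ and $\zeta\ge0$ may be any smooth functions of $q$ and $T$ in the normal phase.

### 1. Choice of the profile

Set $U_0=U^*$, and define $\mu_*(T)$ on $[T_R,T_L]$ by $\Pi(\mu_*,T)=\Pi_L$. Since $D(U^*)=0$, this curve joins $\mu_L$ to $\mu_R$. With $q_*=\min\{q_c,(\mu_*+U^*)/T\}$, it obeys

$$\frac{d\mu_*}{dT}=-s(q_*),\qquad Tq_*-\mu_*\le U^*.\tag{C1}$$

Because $\bar\alpha>s_c$, there is an open interval on which $q_*<q_c$. Choose a smooth, nonzero bump $b(T)\ge0$ with compact support in this interval. Take $\lambda_1>0$ small enough that $q_*+\lambda_1b<q_c$ on that support.

Next choose a smooth function $Q_0<q_*$ that is uniformly close to $q_*$, except on two short end intervals. On these, it descends to fixed values satisfying

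$$T_LQ_0(T_L)<\mu_L,\qquad T_RQ_0(T_R)<\mu_R.\tag{C2}$$

The profiles $Q_\lambda=Q_0+\lambda b$ lie below $q_c$ for $0\le\lambda\le\lambda_1$. If the approximation is close enough and the end intervals are short enough, the monotonicity of $s$ gives

$$\int_{T_R}^{T_L}s(Q_0)\,dT>\mu_R-\mu_L>\int_{T_R}^{T_L}s(Q_{\lambda_1})\,dT.\tag{C3}$$

### 2. Steady solution

For $q=Q_\lambda(T)$, the quantities $n$, $s$, $K$, and $\zeta$ are known functions of $T$. Fix $I_E>0$. Equations (4) and (A1) become

$$\partial_yT=-\frac{I_E-I_N(\tilde\mu+Ts)}{K},\qquad \frac{d\tilde\mu}{dT}=-s-I_N\,\zeta\left(\frac{d}{dT}\frac1n\right)^2\partial_yT.\tag{C4}$$

Substituting the first equation into the second gives a linear differential equation for $\tilde\mu(T)$. Its solution with $\tilde\mu(T_L)=\mu_L$ depends continuously on $\lambda$ and $I_N$.

At $I_N=0$, Eq. (C3) shows that $\tilde\mu(T_R)-\mu_R$ has opposite signs for $\lambda=0$ and $\lambda=\lambda_1$. This persists for all sufficiently small $I_N<0$. Some intermediate $\lambda$ therefore gives $\tilde\mu(T_R)=\mu_R$.

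For such currents, $\partial_yT<0$, so the first equation in (C4) defines $T(y)$ and the length $\ell$. We obtain an exact solution of Eqs. (3) and (4) in the potential

$$U=TQ_\lambda-\tilde\mu+\tfrac12mu^2-\tau/n.$$

Now make $\lambda_1$, the approximation error of $Q_0$, and $|I_N|$ small, in this order. Then $\tilde\mu$ approaches $\mu_*$ uniformly and the last two terms vanish, while $Q_\lambda\le q_*+\lambda_1b$. Equation (C1) gives $\max U<U^*+\epsilon$, and Eq. (C2) gives $U<0$ at both ends.

Finally, $\ell\simeq\int K\,dT/I_E$, so a small $I_E$ makes the channel arbitrarily long and its gradients arbitrarily weak. This proves statement (iii).

## Appendix D: Landauer Theory

For an ideal gas, the current per spin state is $I_N=h^{-1}\int\Phi(E)\,\Delta f(E)\,dE$ [2]. Here $\Phi$ counts the open modes, and $\Delta f$ is the difference between the hot and cold Fermi functions.

The density of states of the reservoirs is proportional to $E^2$. Equal atom numbers therefore mean $\int_0^\infty E^2\Delta f\,dE=0$. Since $T_L>T_R$, the function $\Delta f$ changes sign once, from negative to positive, at an energy $E_0$ that must be positive. Consequently,

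$$hI_N=\int_0^\infty\left[\frac{\Phi(E)}{E^2}-\frac{\Phi(E_0)}{E_0^2}\right]E^2\,\Delta f\,dE.\tag{D1}$$

For uniform confinement and a highest barrier $V_b>0$, semiclassical counting gives $\Phi\propto(E-V_b)^2$ above $V_b$ and zero below. This does not depend on the depth of the well. The ratio $\Phi/E^2$ is nondecreasing and not constant, so $I_N>0$.

For a flat attractive gate without barriers, $\Phi\propto(E+U)^2$. The ratio then decreases, so $I_N<0$ for every $U>0$.

## Appendix E: Equation of State

The following values were obtained by hand from the diagrammatic Monte Carlo densities of Ref. [15]. For $q\le-1.5$, we use the virial expansion with $b_2=3\sqrt2/8$ and $b_3=-0.291$ [18]. Above that, we obtain $f_p$ by interpolating $\ln f_n$, and $f_q$ by the trapezoidal rule with its endpoint correction. The last row of Table I extrapolates $\ln f_n$ linearly to $q_c$.

**Table I.** Scaling functions of the unitary gas.

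| $q$ | $f_n$ | $f_p$ | $f_q$ | $s$ | $\phi$ |
|---|---|---|---|---|---|
| −1.5 | 0.533 | 0.493 | 0.471 | 4.84 | 0.806 |
| −1 | 0.944 | 0.852 | 0.798 | 4.28 | 0.938 |
| −0.5 | 1.674 | 1.490 | 1.369 | 3.71 | 1.094 |
| 0 | 2.905 | 2.610 | 2.368 | 3.18 | 1.279 |
| 0.5 | 4.821 | 4.509 | 4.108 | 2.69 | 1.497 |
| 1 | 7.54 | 7.56 | 7.07 | 2.27 | 1.749 |
| 1.5 | 11.15 | 12.20 | 11.93 | 1.92 | 2.031 |
| 2 | 15.60 | 18.85 | 19.60 | 1.64 | 2.340 |
| 2.25 | 18.28 | 23.07 | 24.83 | 1.52 | 2.504 |
| 2.48 | 21.2 | 27.6 | 30.6 | 1.41 | 2.659 |

### 1. Threshold

For the conditions of Sec. VI, cubic interpolation of $\phi$, using $\phi'=\phi/(s+q)$, gives $D(100\,\mathrm{nK})\simeq0.8$ nK and $D(110\,\mathrm{nK})\simeq-0.9$ nK. Hence $U^*\simeq105$ nK. An error of 1% in the ratio of the two pressures shifts this value by about 5 nK.

### 2. Reservoirs

Define $M(q)=\int_0^\infty f_p(q-r^2)\,dr$. The reservoir properties are

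$$N\propto T^3M,\qquad \alpha_r=\frac{3M}{M'}-q,\qquad \frac{T}{T_F}=\left(\frac{6M}{\sqrt\pi}\right)^{-1/3}.$$

The trapezoidal rule with step $0.5$ in $r$ gives the following values.

| $q$ | $M$ | $\alpha_r$ | $T/T_F$ |
|---|---|---|---|
| 0.295 | 3.05 | 2.42 | 0.46 |
| 1.845 | 14.98 | 1.40 | 0.27 |
| 2.48 | 26.2 | 1.10 | 0.22 |

The first two rows are the reservoirs of Ref. [4], whose atom numbers come out equal to within 1%. Enforcing exact equality lowers $\mu_L$ by 2 nK and gives $U^*\simeq100$ nK, in agreement with Eq. (12). The last two rows locate the window with $\alpha_r<s_c$ quoted in Sec. V.
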